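\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\bS}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Superfluids past an obstacle at every subsonic speed]{Superfluids Past an Obstacle: Nucleation at Every Subsonic Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\ep^2\Delta u+u(1-|u|^2)=0$ outside a smooth bounded obstacle in $\R^d$, $d=2,3$, with the Neumann boundary condition. Lin and Wei constructed a vortex free solution near every subsonic potential flow. For $d=2$ and small speed they also constructed solutions modelled on a traveling wave, and they left the remaining subsonic speeds open.

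We prove that such solutions exist at every nonzero subsonic speed, in both dimensions, with no nondegeneracy assumption. Given finitely many disjoint parts of the boundary, on each of which the flow speed has an interior maximum, there is a solution with one concentrated traveling wave at a maximum point of each part. Every planar obstacle thus carries at least three solutions besides the vortex free one.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the stationary Gross--Pitaevskii equation outside an obstacle,
\begin{equation}\label{gp}
\ep^2\Delta u+u(1-|u|^2)=0\ \text{ in }\cD:=\R^d\setminus\overline\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $d\in\{2,3\}$, $\Omega$ is a smooth bounded domain, $\cD$ is connected, and $\ep>0$ is small. Solutions model steady flows of a superfluid. Computations for a disk \cite{FPR,HB,PNB} show a vortex free branch, together with unstable branches that carry one or two vortices beside the obstacle.

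Two profiles enter the description of these branches. The first is found by inserting $u=\rho e^{i\Phi/\ep}$ and dropping the term $\ep^2\Delta\rho$. This gives $\rho^2=1-|\nabla\Phi|^2$ and
\begin{equation}\label{pot}
\dv\big((1-|\nabla\Phi|^2)\nabla\Phi\big)=0\text{ in }\cD,\quad \partial_\nu\Phi=0\text{ on }\partial\Omega,\quad \nabla\Phi\to\delta e_d\text{ at infinity}.
\end{equation}
The following is classical \cite{Be,FG,DO}; see also \cite[Theorem 1.1 and Lemma 2.1]{LW}.

\begin{theorem}\label{t0}
There is a critical speed $\delta_*>0$ such that for $|\delta|<\delta_*$ problem \eqref{pot} has a smooth single-valued solution $\Phi$ with $\sup|\nabla\Phi|^2<1/3$ and $\nabla\Phi=\delta e_d+O(|x|^{-1})$.
\end{theorem}

We fix $0<|\delta|<\delta_*$ and write $q=|\nabla\Phi|$. All that we use about $\delta_*$ is the conclusion of Theorem \ref{t0}. The next result is due to Lin and Wei \cite{LW}. Section 2 gives a short proof.

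\begin{theorem}\label{t1}
For small $\ep$, \eqref{gp} has a smooth solution $u_\ep=\rho_\ep e^{i\Phi_\ep/\ep}$ such that $\rho_\ep\to\sqrt{1-q^2}$ and $\nabla\Phi_\ep\to\nabla\Phi$ uniformly in $\cD$.
\end{theorem}

The second profile appears when one writes $u=u_\ep v$ and blows up at a boundary point $x$. It is a traveling wave:
\begin{equation}\label{tw}
\Delta U+ic\,\partial_1U+U(1-|U|^2)=0\ \text{ in }\R^d,\quad U\text{ even in }y_d,\quad c=\frac{2q(x)}{\sqrt{1-q(x)^2}}<\sqrt2 .
\end{equation}
We call $U$ a \emph{ground state of speed $c$} if, among the nonconstant finite energy solutions of \eqref{tw}, it minimizes the action
\[
\mathcal A_c(U)=\int_{\R^d}\tfrac12|\nabla U|^2+\tfrac14(1-|U|^2)^2-\tfrac c2\la i\partial_1U,U-1\ra .
\]
The action is computed after the phase has been normalized so that $U\to1$ at infinity.

In \cite[Theorem 1.3]{LW}, solutions of \eqref{gp} with such a profile are constructed by Lyapunov--Schmidt reduction. That theorem requires $d=2$, a small speed, and a nondegenerate wave. Existence for all subsonic speeds is posed there as an open problem, and we know of no later result on it.

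More is known in the whole space. Traveling waves exist for every $c\in(0,\sqrt2)$ when $d\ge3$, by Mari\c s \cite{Ma}. For $d=2$ they exist for almost every $c$ by Bellazzini and Ruiz \cite{BR}, and for every $c$ by recent work of Gui, Lai, Qin and Wei \cite{GLQW}. These two planar results assert neither symmetry nor nondegeneracy, so they cannot be fed into the reduction of \cite{LW}.

A relatively open set $\Lambda\subset\partial\Omega$ is a \emph{peak region} if $\max_{\overline\Lambda}q$ is positive and is not attained on $\overline\Lambda\setminus\Lambda$. Our main result is the following.

\begin{theorem}\label{t2}
Let $d\in\{2,3\}$ and $0<|\delta|<\delta_*$. Let $\Lambda_1,\dots,\Lambda_k$ be disjoint peak regions, and put
\[
q_j=\max_{\Lambda_j}q,\qquad \cM_j=\{x\in\Lambda_j:q(x)=q_j\},\qquad c_j=\frac{2q_j}{\sqrt{1-q_j^2}} .
\]
For all small $\ep$ there are a smooth solution $u=u_\ep v_\ep$ of \eqref{gp} and points $x_{j,\ep}\in\Lambda_j$ with the following properties.

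\noindent (i) Every sequence $\ep\to0$ has a subsequence along which, for each $j$, $x_{j,\ep}\to x_j\in\cM_j$ and
\[
\sup_{x\in\cD\cap B_{L\ep}(x_{j,\ep})}\Big|v_\ep(x)-U_j\Big(\sqrt{1-q_j^2}\;O_j^{-1}\frac{x-x_{j,\ep}}{\ep}\Big)\Big|\to0\quad\text{for every }L .
\]
Here $U_j$ is a ground state of speed $c_j$, and the orthogonal matrix $O_j$ sends $e_1$ to $\nabla\Phi(x_j)/q_j$ and $e_d$ to the normal at $x_j$.

\noindent (ii) With $\cD_{L,\ep}=\cD\setminus\bigcup_jB_{L\ep}(x_{j,\ep})$,
\[
\lim_{L\to\infty}\limsup_{\ep\to0}\Big[\sup_{\cD_{L,\ep}}\big|1-|v_\ep|\big|+\ep^{-d}\int_{\cD_{L,\ep}}\ep^2|\nabla v_\ep|^2+(1-|v_\ep|^2)^2\Big]=0 .
\]
\end{theorem}

The maxima may be degenerate and need not be isolated. By (ii) and elliptic estimates, $u$ and $u_\ep$ have the same density and velocity at infinity.

\begin{corollary}
For every $0<|\delta|<\delta_*$ and all small $\ep$, problem \eqref{gp} has a solution that concentrates at a maximum point of $q|_{\partial\Omega}$. If $d=2$, it has at least three solutions besides $u_\ep$, and the four moduli are distinct.
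\end{corollary}

Indeed, $q\not\equiv0$ on $\partial\Omega$, since otherwise $\Phi$ would be constant by unique continuation. So $\partial\Omega$ is a peak region. If $d=2$, the tangential derivative of $\Phi$ has mean zero, so the sets $\Lambda_\pm$ on which it is positive and negative are both peak regions. Apply Theorem \ref{t2} to $\Lambda_+$, to $\Lambda_-$, and to the pair. The statement in \cite{LW} also allows a minimum point of $q|_{\partial\Omega}$. In the plane this is a stagnation point, where $c=0$, and we do not consider it.

At small speed the profile can be identified.

\begin{theorem}\label{t3}
Let $d=2$. There is $c_*>0$ such that for $0<c<c_*$ the only ground state, up to translation and phase, is the two-vortex wave $Q_c$ of \cite{CP}. If $c_j<c_*$, the solution of Theorem \ref{t2} has a vortex within distance $O(\ep)$ of $x_{j,\ep}$.
\end{theorem}

We make no claim about zeros at larger speeds or for $d=3$. Close to the sound speed the waves are expected to have none.

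The proof of Theorem \ref{t2} is variational. It follows the scheme of Byeon and Jeanjean \cite{BJ}, in which compactness of the ground states and an optimal path through one of them replace nondegeneracy. Several peaks are handled by an intersection argument, as in \cite{CR}. Such paths are usually built from dilations \cite{JT}, but a planar traveling wave is a \emph{minimum} of the action along dilations. We therefore regard the distance to the wall as a time variable. An even wave is then a brake orbit, a viewpoint that Alessio and Montecchiari \cite{AM} used for scalar equations, and sliding the wave relative to the wall gives the path. To construct ground states we use Struwe's monotonicity trick \cite{St}, as in \cite{BR}, and an energy bound whose idea comes from \cite{GLQW}.

Throughout, $\la z,w\ra=\operatorname{Re}(z\bar w)$, and $\eta=|v|^2-1$ for the function $v$ under discussion. We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The constants $C$ are independent of $\ep$.

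\section{Proof of Theorem \ref{t1}}

\subsection{The boundary layer}
As in \cite{LW}, we correct $\rho^0=\sqrt{1-q^2}$ near the boundary. Let $t=\dist(x,\partial\Omega)$, let $\pi x$ be the nearest boundary point, and fix a small $t_0>0$. Put
\[
\bar\rho=\rho^0+\ep\,\chi(t/t_0)\,\frac{\partial_t\rho^0}{\sqrt2\rho^0}(\pi x)\,e^{-\sqrt2\rho^0(\pi x)t/\ep}.
\]
Then $\partial_\nu\bar\rho=0$. Since $\nabla\Phi\cdot\nabla t=O(t)$ and $\sqrt2\rho^0>1$,
\begin{align*}
\mathcal R_1&:=\ep^2\Delta\bar\rho+\bar\rho(1-q^2-\bar\rho^2)=\ep^2\Delta\rho^0+O(\ep^2e^{-t/\ep}),\\
\mathcal R_2&:=\dv(\bar\rho^2\nabla\Phi)=O(\ep e^{-t/\ep}).
\end{align*}
Interior estimates give $\Delta\rho^0=O(|x|^{-3})$. The function $\mathcal R_2$ is supported in $\{t\le2t_0\}$ and has integral zero. By the trace and Poincar\'e inequalities, $|\int\mathcal R_2\varphi|\le C\ep^2\|\nabla\varphi\|_{L^2(\cD)}$.

Pass to $y=x/\ep\in D_\ep:=\cD/\ep$. Let $\|h\|_*$ be the sum of $\|h\|_{L^2(D_\ep)}$ and the norm of $h$ in the dual of $\dot H^1(D_\ep)$. The estimates above give
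\[
\|\mathcal R_1\|_{L^2(D_\ep)}+\|\ep\mathcal R_2\|_*\le C\ep^{2-d/2}\to0 .
\]

\subsection{The fixed point}
We seek the modulus as $\bar\rho+\psi$ and the phase as $\Phi/\ep+\varphi$, with Neumann conditions on $\psi$ and $\varphi$. Below, $\nabla\Phi$ stands for $(\nabla\Phi)(\ep y)$. The equations are
\begin{align*}
-\Delta\psi+(3\bar\rho^2-1+q^2)\psi+2\bar\rho\nabla\Phi\cdot\nabla\varphi&=\mathcal R_1+N_1,\\
-\dv(\bar\rho^2\nabla\varphi+2\bar\rho\psi\nabla\Phi)&=\ep\mathcal R_2+\dv N_2 .
\end{align*}
Here $N_1$ consists of quadratic and cubic terms in $(\psi,\nabla\varphi)$, at most quadratic in $\nabla\varphi$. Also $N_2=(2\bar\rho\psi+\psi^2)\nabla\varphi+\psi^2\nabla\Phi$, which is tangent to the boundary. The quadratic form of the left side is
\[
\int|\nabla\psi|^2+(3\bar\rho^2-1+q^2)\psi^2+4\bar\rho\psi\nabla\Phi\cdot\nabla\varphi+\bar\rho^2|\nabla\varphi|^2 .
\]
It is uniformly coercive on $H^1\times\dot H^1$ because $\sup q^2<1/3$. By the Lax--Milgram theorem and local $H^2$ estimates, the linear system is solvable, with $\|\psi\|_{H^2}+\|\nabla\varphi\|_{H^1}$ bounded uniformly by the $L^2$ norm of the first datum plus the $*$-norm of the second.

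For $d\le3$ we have $H^2\subset L^\infty\cap W^{1,4}$ and $H^1\subset L^4$. So $N_1\in L^2$ and $N_2\in H^1$ satisfy quadratic estimates, and the contraction principle gives a solution with $\|\psi\|_{H^2}+\|\nabla\varphi\|_{H^1}\le C\ep^{2-d/2}$. The resulting $u_\ep$ is uniformly bounded, so its $y$-derivatives are too. As $|u_\ep|$ is bounded below, $\nabla\varphi$ is uniformly Lipschitz and hence tends to zero uniformly. \qed

\section{Derivation and properties of traveling waves}

\subsection{The two equations}
Both problems of interest have the form
\begin{equation}\label{eq}
a\,\bS[v]:=\dv(a\nabla v)+2ib\cdot\nabla v+g(1-|v|^2)v=0\ \text{ in }D,\qquad\partial_\nu v=0 .
\end{equation}

\noindent(O) The function $u_\ep v$ solves \eqref{gp} exactly when \eqref{eq} holds in the variable $y=x/\ep$, with $D=D_\ep$, $a=\rho_\ep^2$, $b=\rho_\ep^2\nabla_x\Phi_\ep$ and $g=\rho_\ep^4$.

\noindent(H) The limit problem has $D=H=\{y=(y',t):t=y_d>0\}$, $a=1$, $b=e_1$ and $g=\beta>2$. After even reflection and the dilation $y\mapsto\sqrt\beta\,y$, it is \eqref{tw} with $c=2/\sqrt\beta$.

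In both cases $\dv b=0$, $b\cdot\nu=0$ and $\sup2|b|^2/(ag)<1$. Our estimates are uniform for small $\ep$ and for $\beta$ in compact subsets of $(2,\infty)$. On $X=1+H^1(D;\mathbb C)$ put
\[
e(v)=\frac a2|\nabla v|^2+\frac g4\eta^2,\quad E(v)=\int_De(v),\quad P(v)=\int_Db\cdot\la i(v-1),\nabla v\ra .
\]
The action $I=E+P$ has derivative $-a\bS[v]$. We denote it by $I_\ep$ in case (O) and by $F_\beta$ in case (H).

A \emph{wave} is a nonconstant finite energy solution of (H). Waves are real analytic, and $|U|^2\le1+1/\beta$ by the maximum principle. Gravejat \cite{Gr} proved that, after multiplication by a constant of modulus one, every wave satisfies
\begin{equation}\label{dec}
\sup_H\Big(|y|^{d-1}|v-1|+|y|^d\big(|\nabla v|+|\eta|\big)\Big)<\infty .
\end{equation}
We use this normalization when evaluating functionals on waves. A bounded Lipschitz function satisfying \eqref{dec} is called \emph{decaying}. The truncations $v^L=1+\chi(|y|/L)(v-1)$ of such a function lie in $X$ and satisfy \eqref{dec} uniformly. Their energy and momentum densities therefore converge in $L^1$.

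\subsection{The action away from the cores}
Set
\[
\ell(\eta,\mathbf p,\mathbf w)=\frac{a|\mathbf p|^2}{8(1+\eta)}+\frac a2(1+\eta)|\mathbf w|^2+\frac g4\eta^2+\eta\,b\cdot\mathbf w .
\]

\begin{lemma}\label{split}
There are $\kappa_0\in(0,\frac12)$ and $c_0>0$ such that the following hold.

\noindent(i) If $|\eta|\le\kappa_0$, then $\ell\ge c_0(\eta^2+|\mathbf p|^2+|\mathbf w|^2)$, and $\ell(\lambda\eta,\lambda\mathbf p,\lambda\mathbf w)\le\ell(\eta,\mathbf p,\mathbf w)$ for $0\le\lambda\le1$.

\noindent(ii) Let $v$ be Lipschitz, and either in $X$ or decaying. Suppose that, outside finitely many disjoint balls $B^j$ centered on $\partial D$, we have $|\eta|\le\kappa_0$ and $v=\sqrt{1+\eta}\,e^{i\theta}$ with $\theta\to0$ at infinity. Then
\begin{equation}\label{loc}
I(v)=\sum_jG(v;B^j)+\int_{D\setminus\bigcup B^j}\ell(\eta,\nabla\eta,\nabla\theta),
\end{equation}
where, with $n$ the outer normal of $B$,
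\[
G(v;B)=\int_{D\cap B}\big(e(v)+b\cdot\la iv,\nabla v\ra\big)-\int_{D\cap\partial B}\theta\,b\cdot n .
\]
The term $G$ is unchanged by a constant shift of the phase.
\end{lemma}

\begin{proof}
The quadratic part $\ell_2$ of $\ell$ is uniformly positive definite, since $\sup2|b|^2/(ag)<1$. Both $\ell$ and $\frac1{2\lambda}\frac d{d\lambda}\ell(\lambda\,\cdot)$ equal $(1+O(\kappa_0))\ell_2$. This gives (i).

For (ii), write $\la i(v-1),\nabla v\ra=\la iv,\nabla v\ra-\nabla\operatorname{Im}v$. Outside the balls this equals $\eta\nabla\theta+\nabla(\theta-\operatorname{Im}v)$, and $\theta-\operatorname{Im}v\in W^{1,1}$ there. Integrate the gradients by parts against $b$. Only integrals over the spheres remain, and $\operatorname{Im}v$ cancels from them. The last assertion follows from $\int_{D\cap\partial B}b\cdot n=0$.
\end{proof}

\subsection{The heat flow}
\begin{lemma}\label{flow}
For Lipschitz $v(0)\in X$, the Neumann problem $v_\tau=\bS[v]$ has a unique global solution. It depends continuously in $X$ on $\tau$ and on uniformly bounded data. The norm $\|v(\tau)\|_{W^{1,\infty}}$ is bounded in terms of $\|v(0)\|_{W^{1,\infty}}$ for $\tau\ge0$, and independently of $v(0)$ for $\tau\ge1$. For $\tau_1<\tau_2$,
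\begin{gather}
I(v(\tau_1))-I(v(\tau_2))=\int_{\tau_1}^{\tau_2}\!\!\int_Da|\bS[v]|^2\ge\frac{\|v(\tau_2)-v(\tau_1)\|_2^2}{C(\tau_2-\tau_1)},\label{dis}\\
E(v(\tau_2))^{1/2}\le E(v(\tau_1))^{1/2}+C\|v(\tau_2)-v(\tau_1)\|_2 .\label{en}
\end{gather}
\end{lemma}

\begin{proof}
In case (O), $u=u_\ep v$ solves $u_\tau=\Delta u+(1-|u|^2)u$. In case (H), $u=e^{iy_1}v$ solves $u_\tau=\Delta u+(\beta+1-\beta|u|^2)u$. Both satisfy the Neumann condition. Comparison with the corresponding ODE bounds $|u|$ in terms of the data, and also gives $|u|^2\le C(1+1/\tau)$. The domains are uniformly smooth, so standard semilinear theory gives well-posedness, the gradient bounds and \eqref{dis}. Finally $P(v)-P(w)=\int b\cdot\la i(v-w),\nabla(v+w)\ra$. Together with the decrease of $I$, this gives \eqref{en}.
\end{proof}

\subsection{Ground states}
For $f\in1+H^1(\R^{d-1})$ let
\[
W_\beta(f)=\int_{\R^{d-1}}\tfrac12|\nabla f|^2+\tfrac\beta4(1-|f|^2)^2+\la i(f-1),\partial_1f\ra .
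\]
Then $F_\beta(v)=\int_0^\infty\frac12\|v_t\|_2^2+W_\beta(v(\cdot,t))\,dt$. Define
\[
J_\beta(v)=\int_0^\infty\tfrac12\|v_t\|_2^2+\big[W_\beta(v(\cdot,t))\big]_+\,dt,\qquad s(\beta)=\inf\{J_\beta(v):v\in X,\ J_\beta(v)>F_\beta(v)\}.
\]
The functional $J_\beta$ is continuous on $X$. The inequality $J_\beta(v)>F_\beta(v)$ says that $W_\beta<0$ on a set of slices of positive measure. By definition,
\begin{equation}\label{star}
J_\beta(v)<s(\beta)\quad\Longrightarrow\quad F_\beta(v)=J_\beta(v).
\end{equation}
By truncation, \eqref{star} also holds for decaying $v$. The next theorem takes the place of the nondegeneracy assumption of \cite{LW}. It is proved in Section \ref{last}.

\begin{theorem}\label{gs}
Let $\beta>2$.

\noindent(i) The function $s$ is positive, finite and nondecreasing. Every wave satisfies $F_\beta(U)\ge s(\beta)$ and $\sup|\eta|>\kappa_0$. The set $K_\beta$ of waves with $F_\beta(U)=s(\beta)$ is not empty.

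\noindent(ii) The energy is bounded on $K_\beta$. For each $\kappa>0$ there is $R$ such that every $U\in K_\beta$ satisfies $|\eta|\le\kappa$ outside some ball of radius $R$ centered on $\partial H$.

\noindent(iii) Every normalized $U\in K_\beta$ lies on a path $(U_r)_{r\in\R}$ of decaying functions with $U_0=U$. The decay and Lipschitz bounds are locally uniform in $r$, the map $r\mapsto U_r-U$ is continuous in $H^1\cap L^\infty$, and
\[
F_\beta(U_r)<s(\beta)\ \ (r\ne0),\qquad J_\beta(U_r)<s(\beta)\ \ (r>0),\qquad J_\beta(U_r)>F_\beta(U_r)\ \ (r<0).
\]
Moreover $P(U_r)\to0$ as $r\to+\infty$, and $F_\beta(U_r)\to-\infty$ as $r\to-\infty$.
\end{theorem}

Up to reflection and dilation, $K_\beta$ is thus the set of ground states of speed $2/\sqrt\beta$.

We prove Theorem \ref{t2} in three steps. Step 1 shows that the heat flow keeps a sum of $k$ ground states localized unless the action drops by a definite amount. Step 2 finds a trajectory on which this drop never occurs. Step 3 passes to the limit along that trajectory.

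\section{Proof of Theorem \ref{t2}}

\subsection{Coordinates and notation}
Let $\xi\in\partial D_\ep$ with $q=q(\ep\xi)>0$. Let $O_\xi$ be the orthogonal matrix that sends $e_1$ to $\nabla\Phi(\ep\xi)/q$ and $e_d$ to the normal pointing into $D_\ep$; for $d=3$ take it of determinant one. Near $\xi$, the boundary is the graph of a function $h_\xi$ over its tangent plane. Put
\[
Y_\xi(z)=\xi+O_\xi\big(z/q+h_\xi(z'/q)e_d\big),\qquad z\in H .
\]
This chart is continuous in $\xi$. On bounded sets it is $C^2$-close to an affine map as $\ep\to0$. Set
\[
\beta(q)=\frac{1-q^2}{q^2},\qquad\Gamma(q)=(1-q^2)q^{2-d}.
\]
Both functions are strictly decreasing. Suppose that $w=1$ outside a fixed ball, that $\|w\|_{W^{1,\infty}}$ is bounded, and that $q$ is bounded below. Then Theorem \ref{t1} gives, uniformly,
\begin{equation}\label{chart}
I_\ep(w\circ Y_\xi^{-1})=\Gamma(q)F_{\beta(q)}(w)+o(1)\qquad(\ep\to0).
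\end{equation}
The same relation holds for $E$, and for the terms of \eqref{loc} on bounded sets.

Write $\beta_j=\beta(q_j)$, $s_j=s(\beta_j)$ and $m=\sum_j\Gamma(q_j)s_j$. Choose compact neighborhoods $\Lambda_j'\subset\Lambda_j$ of $\cM_j$ on which $q>0$. Take $\kappa_0$ valid for (O) and for all $\beta(q(x))$ with $x\in\bigcup\Lambda_j'$, and let $\kappa=\kappa_0/5$.

By Theorem \ref{gs} there is $R$ such that, for all $j$ and all $U\in K_{\beta_j}$, the function $U(q_j\,\cdot)$ satisfies $|\eta|\le\kappa/2$ outside a ball of radius $R-1$ centered on $\partial H$. Let $M=1+\sum_j\Gamma(q_j)\sup_{K_{\beta_j}}E$.

Let $\cN_0$ be the set of Lipschitz $v\in X$ on $D_\ep$ for which there are centers $\xi_j\in\Lambda_j'/\ep$ such that
\[
E(v)\le M,\qquad|\eta|\le\kappa\ \text{ outside }\bigcup_jB_R(\xi_j),\qquad\sup_{B_R(\xi_j)}|\eta|\ge4\kappa\ \text{ for each }j .
\]
Define $\cN_1$ in the same way, with $M+1,\,2\kappa,\,3\kappa$ in place of $M,\,\kappa,\,4\kappa$.

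For small $\ep$, every $v\in\cN_1$ has a single-valued phase outside the balls, so \eqref{loc} applies to it. For $d=2$, this region is the exterior of a Jordan curve and $v\to1$ at infinity. For $d=3$, its fundamental group is generated by the dilates of finitely many fixed loops in $\cD$. A nonzero winding along one of them would persist in a tube of width comparable to $1/\ep$, and would force $E(v)\ge1/(C\ep)$.

\subsection{Step 1: the flow stays localized}
\begin{lemma}\label{cpt}
Let $\ep_n\to0$. Let $v_n\in\cN_1$ be smooth and uniformly Lipschitz, with centers $\xi_{j,n}$ and $\partial_\nu v_n=0$. Assume that $\|\bS[v_n]\|_2\to0$ and $\limsup I_{\ep_n}(v_n)\le m$. Then, along a subsequence, $\ep_n\xi_{j,n}\to x_j\in\cM_j$, and $v_n\circ Y_{\xi_{j,n}}\to U_j\in K_{\beta_j}$ locally uniformly and in $H^1_{\rm loc}(\overline H)$. Moreover
\begin{equation}\label{tail}
\lim_{L\to\infty}\limsup_{n\to\infty}\int_{D_{\ep_n}\setminus\bigcup B_L(\xi_{j,n})}e(v_n)=0,
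\end{equation}
and $v_n\in\cN_0$ for large $n$.
\end{lemma}

\begin{proof}
Pass to a subsequence such that $\ep_n\xi_{j,n}\to x_j\in\Lambda_j'$ and $v_n\circ Y_{\xi_{j,n}}\to U_j$ locally uniformly. Put $\bar q_j=q(x_j)\le q_j$. The limit solves (H) with $\beta=\beta(\bar q_j)$. Testing the equation with a cut-off multiple of $v_n\circ Y_{\xi_{j,n}}-U_j$ gives strong convergence in $H^1_{\rm loc}$. The limit has finite energy and $|\eta|\ge3\kappa$ somewhere, so it is a wave.

By Lemma \ref{split}, for $L>R$,
\[
I_{\ep_n}(v_n)\ge\sum_j\Big[G(v_n;B_R(\xi_{j,n}))+\int_{(B_L\setminus B_R)(\xi_{j,n})}\ell\Big]+\frac1C\int_{D_{\ep_n}\setminus\bigcup B_L(\xi_{j,n})}e(v_n).
\]
Let $n\to\infty$ and then $L\to\infty$. By \eqref{loc} applied to $U_j$, the $j$th bracket tends to
\[
\Gamma(\bar q_j)F_{\beta(\bar q_j)}(U_j)\ge\Gamma(\bar q_j)s(\beta(\bar q_j))\ge\Gamma(q_j)s_j .
\]
The last inequality is strict unless $\bar q_j=q_j$. Since $\limsup I_{\ep_n}(v_n)\le m$, we obtain $\bar q_j=q_j$, $U_j\in K_{\beta_j}$ and \eqref{tail}.

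It follows that $\limsup E(v_n)\le M-1$. By \eqref{tail} and the Lipschitz bound, $|\eta|\le\kappa$ outside $\bigcup B_L(\xi_{j,n})$ for large $L$ and $n$. Now move each center by a bounded amount, to the center of the ball associated with $U_j$. The new center stays in $\Lambda_j'/\ep_n$ because $x_j\in\cM_j$. Local uniform convergence, the choice of $R$, and the bound $\sup|\eta|>5\kappa$ for $U_j$ then give $v_n\in\cN_0$.
\end{proof}

\begin{lemma}\label{trap}
Given $C_0$, there is $\sigma_0>0$ such that the following holds for small $\ep$. Suppose that a trajectory of the flow satisfies
\[
v(0)\in\cN_0,\quad\|v(0)\|_{W^{1,\infty}}\le C_0,\quad I_\ep(v(0))\le m+\sigma_0,\quad I_\ep(v(T))\ge m-\sigma_0 .
\]
Then $v(\tau)\in\cN_1$ for $0\le\tau\le T$.
\end{lemma}

\begin{proof}
The trajectory is uniformly Lipschitz. Suppose $v(\tau_1)\in\cN_0$, and let $\tau_1\le\tau\le\min(\tau_1+2,T)$. By \eqref{dis}, $\|v(\tau)-v(\tau_1)\|_2^2\le C\sigma_0$. If $\sigma_0$ is small, the difference is then uniformly small, and \eqref{en} gives $E(v(\tau))\le M+1$. So $v(\tau)\in\cN_1$.

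If $\tau_1+2\le T$, then \eqref{dis} gives $\tau_2\in[\tau_1+1,\tau_1+2]$ with $\|\bS[v(\tau_2)]\|_2^2\le C\sigma_0$. Arguing by contradiction with Lemma \ref{cpt}, we see that $v(\tau_2)\in\cN_0$ once $\sigma_0$ and $\ep$ are small enough. The claim follows by induction from $\tau_1=0$.
\end{proof}

\subsection{Step 2: a trajectory that does not descend}
We first separate the $k$ parts of a function $v\in\cN_1$, in a way that is continuous in $v$. Take the barycenter of $(|\eta|-2\kappa)_+$ restricted to $B_R(\xi_j)$, and let $\hat\xi_j=\hat\xi_j(v)$ be the nearest point of $\partial D_\ep$. It does not depend on the choice of centers, and it is continuous under uniform convergence of $v$. Also $|\hat\xi_j-\xi_j|\le2R$, so $\ep\hat\xi_j\in\Lambda_j$ for small $\ep$.

Fix $R'\ge3R$ and an integer $N$. For $1\le l\le N$ put $\chi_l=\chi(|y-\hat\xi_j|/(2^lR'))$. Let $\alpha_l$ be the mean of $\theta$ over
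\[
Z_l=D_\ep\cap\{2^lR'<|y-\hat\xi_j|<2^{l+1}R'\}.
\]
Set
\[
\bar\chi=\frac1N\sum_l\chi_l,\qquad\bar\alpha=\frac1N\sum_l\alpha_l,\qquad\hat\theta=\frac1N\sum_l\big(\chi_l\theta+(1-\chi_l)\alpha_l\big).
\]
Define $T_jv=e^{-i\bar\alpha}v$ in $B_{R'}(\hat\xi_j)$, and $T_jv=\sqrt{1+\bar\chi\eta}\;e^{i(\hat\theta-\bar\alpha)}$ elsewhere. Then $T_jv=1$ outside $B_{2^{N+1}R'}(\hat\xi_j)$. The map $T_j$ is continuous in $X$ on uniformly Lipschitz subsets of $\cN_1$.

\begin{lemma}\label{cut}
There is $C$, independent of $R'$ and $N$, such that $\sum_jI_\ep(T_jv)\le I_\ep(v)+C/N$ for all $v\in\cN_1$, provided $\ep$ is small in terms of $R'$ and $N$.
\end{lemma}

\begin{proof}
We have $\nabla(\bar\chi\eta)=\bar\chi\nabla\eta+\eta\nabla\bar\chi$ and
\[
\nabla\hat\theta=\bar\chi\nabla\theta+\frac1N\sum_l(\theta-\alpha_l)\nabla\chi_l .
\]
The sets $Z_l$ are disjoint and, for small $\ep$, close to half-annuli. By Poincar\'e's inequality, the last term in each formula has $L^2$ norm at most $C/N$. Hence, by Lemma \ref{split}(i), the integral of $\ell$ for $T_jv$ is at most $C/N$ plus the integral of $\ell$ for $v$ over $(B_{2^{N+1}R'}\setminus B_{R'})(\hat\xi_j)$. The terms $G$ for $v$ and $T_jv$ on $B_{R'}(\hat\xi_j)$ agree. The large balls are disjoint for small $\ep$, and $\ell\ge0$ outside them. Now sum over $j$ and use \eqref{loc}.
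\end{proof}

Fix $x_j^0\in\cM_j$ and a normalized $U^j\in K_{\beta_j}$ whose associated ball is centered at $0$. Let $V^j_r=(U^j_r)^L$ be the truncation of the path in Theorem \ref{gs}(iii). For $r$ in the cube $Q=[-r_0,r_0]^k$ put
\[
\gamma_r=1+\sum_j(V^j_{r_j}-1)\circ Y_{x_j^0/\ep}^{-1}.
\]
Fix $r_0$ so small that $\gamma_r\in\cN_0$ for all large $L$ and all correspondingly small $\ep$. The norms $\|\gamma_r\|_{W^{1,\infty}}$ are bounded by some $C_0$ independent of $L$, and this determines $\sigma_0$. Let $\sigma\in(0,\sigma_0]$ be any number such that
\[
2\sigma<\Gamma(q_j)\big(s_j-F_{\beta_j}(U^j_{\pm r_0})\big)\quad\text{for all }j .
\]
By Theorem \ref{gs}(iii), \eqref{star} and \eqref{chart}, we can fix $L$ so that, for small $\ep$,
\begin{gather}
I_\ep(\gamma_r)\le m+\sigma\ \text{ on }Q,\qquad I_\ep(\gamma_r)<m-\sigma\ \text{ on }\partial Q,\label{g1}\\
J_{\beta_j}(V^j_{r_0})<s_j\le J_{\beta_j}(V^j_{-r_0}).\label{g2}
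\end{gather}

\begin{lemma}\label{mm}
For each such $\sigma$ and all small $\ep$, there is $r\in Q$ such that the trajectory starting at $\gamma_r$ satisfies $I_\ep\ge m-\sigma$ for all time.
\end{lemma}

\begin{proof}
Suppose that every trajectory goes below $m-\sigma$. If the action is constant on a time interval, the trajectory is stationary from then on. So the first time $\tau(r)$ at which $I_\ep\le m-\sigma$ is continuous in $r$. Let $\tilde\gamma_r$ be the state at that time. It is continuous in $r$, it lies in $\cN_1$ by Lemma \ref{trap}, and it equals $\gamma_r$ on $\partial Q$ by \eqref{g1}.

Choose $\sigma'>0$ with $\sigma'\sum_j\Gamma(q_j)<\sigma/3$ and $J_{\beta_j}(V^j_{r_0})<s_j-\sigma'$ for all $j$. Choose $N$ with $C/N<\sigma/3$ in Lemma \ref{cut}. Choose $R'$ so large that $B_{R'}(\hat\xi_j(\gamma_r))$ contains the support of the $j$th summand of $\gamma_r-1$. These choices do not depend on $\ep$. Define the continuous maps
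\[
f_j:Q\to1+H^1(H),\qquad f_j(r)=(T_j\tilde\gamma_r)\circ Y_{\hat\xi_j(\tilde\gamma_r)},
\]
where $f_j(r)$ is extended by $1$ outside the chart.

On the faces $r_j=\pm r_0$, the operator $T_j$ simply selects the $j$th summand. There $f_j(r)$ is within $o(1)$, in $H^1$, of a horizontal translate of $V^j_{\pm r_0}$. By \eqref{g2}, for small $\ep$ the function $J_{\beta_j}(f_j(r))-(s_j-\sigma')$ has opposite signs on these two faces. The Poincar\'e--Miranda theorem gives $r\in Q$ at which all $k$ functions vanish. By \eqref{star},
\[
F_{\beta_j}(f_j(r))=s_j-\sigma'>0\quad\text{for all }j .
\]

Put $\hat q_j=q(\ep\hat\xi_j)\le q_j$. Then $\Gamma(\hat q_j)\ge\Gamma(q_j)$ and $F_{\beta(\hat q_j)}\ge F_{\beta_j}$. Lemma \ref{cut} and \eqref{chart} give
\[
m-\sigma\ge I_\ep(\tilde\gamma_r)\ge\sum_j\Gamma(\hat q_j)F_{\beta(\hat q_j)}(f_j(r))-\frac\sigma3-o(1)\ge m-\frac{2\sigma}3-o(1).
\]
This is false for small $\ep$.
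\end{proof}

\subsection{Step 3: passage to the limit}
Apply Lemma \ref{mm} with $\sigma=\sigma_\ep$ tending to zero slowly enough. For each small $\ep$ we obtain a uniformly Lipschitz trajectory in $\cN_1$ with $|I_\ep-m|\le\sigma_\ep$ for all time. By \eqref{dis} there are times $\tau_l\to\infty$ with $\|\bS[v(\tau_l)]\|_2\to0$.

For fixed $\ep$ the centers lie in a compact set. Along a subsequence they converge to points $x_{j,\ep}/\ep$, and $v(\tau_l)$ converges locally uniformly and in $H^1_{\rm loc}$ to a bounded weak solution $v_\ep$ of (O). This solution is smooth, and $E(v_\ep)\le M+1$.

Take a ball of radius at least $\ep^{-2}$ about the origin, outside which $v_\ep$ has energy less than $\ep$. Choose $l=l(\ep)$ so that $\|\bS[v(\tau_l)]\|_2\le\ep$, the centers are within $\ep$ of their limits, and $v(\tau_l)$ is within $\ep$ of $v_\ep$ in $H^1\cap L^\infty$ on that ball. Lemma \ref{cpt} applies to $v(\tau_{l(\ep)})$ along any sequence $\ep\to0$. The convergence to $U_j$ and \eqref{tail} pass to $v_\ep$.

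Since $q_j\sqrt{\beta_j}=\sqrt{1-q_j^2}$, this proves (i) and the integral part of (ii). The uniform part of (ii) follows from the Lipschitz bound. \qed

\section{Vortices at small speed}

We prove Theorem \ref{t3}. Write $\mathcal A_c=E-cp$ on $\R^2$, and let $E_{\min}(p)$ be the least energy at momentum $p>0$. The function $E_{\min}$ is continuous \cite{BGS}. Chiron and Pacherie \cite{CP} proved that for small $c$ there is a solution $Q_c$ of \eqref{tw} with two properties.
\begin{itemize}
\item As $c\to0$, it is uniformly close to a product of two vortices of degrees $\pm1$, centered on the $y_2$-axis at heights $\pm(1+o(1))/c$.
\item Up to translation and phase, it is the only minimizer of the energy at the momentum $p_c=p(Q_c)>0$.
\end{itemize}

Let $U$ be a ground state of speed $c$. Reflect and dilate the path of Theorem \ref{gs}(iii). Along it $p(U_r)$ is continuous, tends to $0$ as $r\to+\infty$, and tends to $+\infty$ as $r\to-\infty$. So $p(U_r)=p_c$ for some $r$. By truncation and the continuity of $E_{\min}$, we have $E(U_r)\ge E_{\min}(p_c)$. Hence
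\[
\mathcal A_c(U_r)\ge E_{\min}(p_c)-cp_c=\mathcal A_c(Q_c)\ge\mathcal A_c(U).
\]
This forces $r=0$ and equality throughout. So $U$ minimizes the energy at momentum $p_c$, and it is $Q_c$ up to the invariances.

For small $c$, $Q_c$ has degree $\pm1$ on a circle contained in $H$. By Theorem \ref{t2}(i), $v_\ep$ has degree $\pm1$ on the corresponding circle in $\cD$. \qed

\section{Proof of Theorem \ref{gs}}\label{last}

We omit the index $\beta$ when it is fixed. Since $W_\beta$ increases with $\beta$, the function $s$ is nondecreasing.

To see that $s$ is finite, let $f=1+\zeta(e^{-iy_1}-1)$, where $\zeta$ equals $1$ on $B_L\subset\R^{d-1}$ and is cut off in a layer of width one. Then $W(f)=-\frac12|B_L|+O(L^{d-2})$, which is negative for large $L$. So $1+\chi(t)(f-1)$ is a competitor.

\subsection{Waves as brake orbits}
\begin{lemma}\label{brake}
Every wave satisfies $F(U)=\int_H|U_t|^2\ge s$. The slice $U(\cdot,0)$ is nonconstant, and $W(U(\cdot,0))=0$. If $F(U)=s$, then Theorem \ref{gs}(iii) holds for $U$, and the second variation of $F$ at $U$ is nonnegative on $C_c^\infty(H)$.
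\end{lemma}

\begin{proof}
The equation reads $U_{tt}=W'(U)$. By \eqref{dec} and local elliptic estimates, $\nabla^2U=O(|y|^{-d})$. So $\frac12\|U_t\|_2^2-W(U)$ is constant in $t$ and tends to zero at infinity:
\begin{equation}\label{ham}
W(U(\cdot,t))=\tfrac12\|U_t(\cdot,t)\|_2^2 .
\end{equation}
Hence $F(U)=J(U)=\int_H|U_t|^2$ and $W(U(\cdot,0))=0$.

The even extension of $U$ is analytic, so it is determined by its Cauchy data on any horizontal hyperplane. If $U_t(\cdot,t_0)\equiv0$ for some $t_0>0$, then $U$ is even about $t_0$ as well, hence periodic in $t$. If $W'(U(\cdot,0))=0$, then $U$ is independent of $t$. Both are impossible for a wave. Thus $W(U(\cdot,t))>0$ for $t>0$, the slice $U(\cdot,0)$ is nonconstant, and there is $\phi\in C_c^\infty(\R^{d-1})$ with $W'(U(\cdot,0))\phi=-1$.

For a small constant $h_0>0$ put $h(r)=h_0\min(|r|,1)$, and define
\[
U_r(y',t)=\begin{cases}U(y',t+r),&r\ge0,\\[2pt] U\big(y',(t+r)_+\big)+h(r)\,\phi(y')\,\chi\big((t+r)_+\big),&r<0.\end{cases}
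\]
For $r>0$, \eqref{ham} gives $F(U_r)=J(U_r)=\int_{\{t>r\}}|U_t|^2<F(U)$. For $r<0$, the slices with $t<|r|$ satisfy $W=-h+O(h^2)\le-h/2$. Since $U$ is a critical point,
\[
F(U_r)\le F(U)+Ch^2-|r|h/2\le F(U)-|r|h/4\qquad(r<0).
\]
For $r<0$ we have $J(U_r)>F(U_r)$, so $J(U_r)\ge s$. Letting $r\uparrow0$ gives $F(U)=J(U)\ge s$. When equality holds, this path has all the properties in (iii).

Finally, suppose that $F(U)=s$ and that the second variation is negative on some $\psi\in C_c^\infty(H)$. For small $\lambda>0$ the function $\tilde U=U+\lambda\psi$ still has $W\ge0$ on every slice, so $J(\tilde U)=F(\tilde U)<s$. It also has the same boundary slice as $U$. The construction above, applied to $\tilde U$ with $r\uparrow0$, gives $J(\tilde U)\ge s$. This is a contradiction.
\end{proof}

\begin{lemma}\label{core}
Let $\beta_n$ stay in a compact subset of $(2,\infty)$. Let $w_n$ be uniformly Lipschitz with bounded energy, each either in $X$ or decaying. Suppose that $w_n(\cdot,t_n)\in1+H^1(\R^{d-1})$ is nonconstant and that $W_{\beta_n}(w_n(\cdot,t_n))\le0$. Then the set $\{|\eta_n|>\kappa_0\}$ is nonempty and stays at bounded distance from $\{t=t_n\}$.
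\end{lemma}

\begin{proof}
Otherwise, along a subsequence, the set is empty or its distance to the hyperplane tends to infinity. We claim that the slice then has a phase tending to $0$ at infinity. For $d=3$ this is automatic.

For $d=2$, the bounds on $w_n$ allow us to cover the set by a bounded number of unit balls. Along a subsequence, these form clusters of bounded diameter whose mutual distances tend to infinity. Each cluster above the line $t=t_n$ is surrounded by an annulus on which $|\eta_n|\le\kappa_0$ and whose ratio of radii tends to infinity. A nonzero degree on it would make the energy unbounded. All these degrees therefore vanish. As $w_n\to1$ at infinity, the slice has winding number zero, and the claim follows.

The computation of Lemma \ref{split}, carried out on the slice, now gives $W=\int\ell>0$. This is a contradiction.
\end{proof}

In particular, every wave satisfies $\sup|\eta|>\kappa_0$.

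\subsection{The energy bound}
The argument of this subsection combines the Pohozaev identities with the classification of stable one-dimensional solutions. This strategy is due to \cite{GLQW}, who prove a more general bound in the plane. The next lemma is part of their Proposition 2.2, and we include a short proof.

\begin{lemma}\label{oned}
Let $w$ be a bounded solution of $w''+2iw'+\beta(1-|w|^2)w=0$ on $\R$ whose second variation is nonnegative on $C_c^\infty(\R)$. Then, up to a constant phase, $w=\varrho e^{i(\omega-1)y}$ with constants satisfying $2\omega^2\le\beta\varrho^2=\beta+1-\omega^2$.
\end{lemma}

\begin{proof}
We use the following fact. If $-\partial^2+V\ge0$ on $\R$, then a bounded solution $f$ of $f''=Vf$ with a zero $y_0$ vanishes identically. Indeed, the quadratic form is $O(1/n)$ on $f\,1_{\{y>y_0\}}\chi(|y-y_0|/n)$. By the Cauchy--Schwarz inequality, the pairing of this function with any fixed test function $\psi$ tends to zero. For large $n$ that pairing equals $-f'(y_0)\psi(y_0)$, so $f'(y_0)=0$.

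Put $\mu=\beta+1$ and $\Psi=e^{iy}w$, so that $\Psi''+(\mu-\beta|\Psi|^2)\Psi=0$. If $\Psi$ has a zero, it is real up to a constant phase, and imaginary variations give $-\partial^2-\mu+\beta\Psi^2\ge0$. Then $\Psi\equiv0$, which is absurd because $\mu>0$.

Hence $\Psi=\varrho e^{i\theta}$ with $\varrho>0$. The quantity $\varrho^2\theta'=j_0$ is constant, and
\[
\varrho''=f(\varrho):=j_0^2\varrho^{-3}-\mu\varrho+\beta\varrho^3 .
\]
If $j_0\ne0$, then $\varrho$ is bounded below, because $\Psi'$ is bounded. Varying $\varrho$ by $\psi$ and $\theta$ by $\varphi$ gives the second variation
\[
\int\psi'^2+f'(\varrho)\psi^2+(\varrho\varphi'+2\theta'\psi)^2 .
\]
Take $\varphi'=-2\theta'\psi/\varrho$, and cut $\varphi$ off slowly far from the support of $\psi$. This shows that $-\partial^2+f'(\varrho)\ge0$. Since $\varrho'$ is a bounded solution for this operator, $\varrho$ is constant or strictly monotone.

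In the monotone case, the two limits of $\varrho$ are zeros of $f$, and the integral of $f$ between them vanishes. But $f$ has at most two nonnegative zeros, so it has a fixed sign between them. Thus $\varrho$ and $\omega=\theta'$ are constant. The relations $f(\varrho)=0$ and $f'(\varrho)\ge0$ are the assertion.
\end{proof}

\begin{lemma}\label{bound}
The energy is bounded on $K_\beta$, uniformly for $\beta$ in compact subsets of $(2,\infty)$.
\end{lemma}

\begin{proof}
Extend $U\in K_\beta$ evenly, and integrate over $\R^d$. Put $A_j=\frac12\int|\partial_jU|^2$, $V=\frac\beta4\int\eta^2$ and $\nabla_\perp=(\partial_2,\dots,\partial_d)$. Multiplying the equation by $y_j\partial_jU$, which \eqref{dec} permits, gives
\[
A_j=s(\beta)\quad(j\ge2),\qquad A_1=V+(d-1)s(\beta).
\]
It therefore suffices to show that $V\le\vartheta A_1+C$ for some $\vartheta<1$.

Write $U=\rho e^{i\theta}$ locally where $U\ne0$. We claim that there are $\vartheta<1$, $L$ and $\lambda>0$ such that
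\begin{equation}\label{good}
\int_{B_L(y)}|\nabla_\perp U|^2<\lambda\quad\Longrightarrow\quad\rho^2\ge\tfrac12\ \text{ and }\ (\partial_1\theta+2)^2\le2\vartheta\beta\rho^2\ \text{ at }y .
\end{equation}
Consider any sequence of counterexamples with $L\to\infty$ and $\lambda\to0$. By evenness we may take $y\in\overline H$. After translation, a subsequence converges in $C^1_{\rm loc}$ to a bounded solution $w(y_1)$. By Lemma \ref{brake}, $w$ is stable in a half-space. Testing with functions that vary slowly in $y_2,\dots,y_d$ shows that it is stable on $\R$.

Put $\omega_*=\sqrt{(\beta+1)/3}>1$. Lemma \ref{oned} gives $|\omega|\le\omega_*$ and $\beta\varrho^2\ge2\omega_*^2$. Hence
\[
\varrho^2>\tfrac23,\qquad(\omega+1)^2\le2\Big(\frac{1+1/\omega_*}2\Big)^2\beta\varrho^2 .
\]
This is a contradiction as soon as $\vartheta$ exceeds the maximum of $(1+1/\omega_*)^2/4$ over the given range of $\beta$. That maximum is less than $1$, so \eqref{good} holds.

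The points at which the hypothesis of \eqref{good} fails are covered by a bounded number of balls of radius $2L$. Take $0\le\zeta\le1$ vanishing near them, with $|\nabla\zeta|\le C$ and $|\{\zeta\ne1\}|\le C$. Multiply the equation
\[
\Delta\rho-\rho|\nabla\theta|^2-2\rho\,\partial_1\theta+\beta\rho(1-\rho^2)=0
\]
by $\zeta(1-\rho^2)/\rho$ and integrate. The Laplacian contributes $-\int\zeta(1+\rho^{-2})|\nabla\rho|^2+O(1)$ to the right side below, and $\int\zeta|\nabla_\perp\theta|^2\le C$. Using \eqref{good},
\[
\beta\int\zeta\eta^2\le\int\zeta|\eta|\,|\partial_1\theta|\,|\partial_1\theta+2|+C\le\frac\beta2\int\zeta\eta^2+\vartheta\int\zeta\rho^2(\partial_1\theta)^2+C .
\]
Thus $V\le\vartheta A_1+C$.
\end{proof}

\subsection{Existence for almost every $\beta$}
\begin{lemma}\label{ae}
If $s$ is differentiable at $\beta$, then $K_\beta\ne\emptyset$ and $s(\beta)>0$.
\end{lemma}

\begin{proof}
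Write $s=s(\beta)$, $\lambda_n=1-1/n$ and $\beta_n=\beta/\lambda_n^2$. By density, and after discarding the part below a negative slice, there is a smooth $v_n$, equal to $1$ outside a bounded set, with
\[
W_{\beta_n}(v_n(\cdot,0))<0,\qquad J_{\beta_n}(v_n)\le s(\beta_n)+1/n\le s+C/n .
\]
As $r$ decreases from a large positive value to a large negative one, the functions $v_n(y',(t+r)_+)$ form a path from $1$ to a point where $F_{\beta_n}<0$. Along it $F_{\beta_n}\le J_{\beta_n}(v_n)$. Compose this path with the dilation $y\mapsto\lambda_ny$. For $w=f(\lambda_n\cdot)$ we have
\[
\lambda_nF(w)+(1-\lambda_n)E(w)=\lambda_n^{2-d}F_{\beta_n}(f).
\]
So the new path ends at a point where $F<0$, satisfies $F\le s+C/n$ throughout, and has $E\le C$ wherever $F\ge s-1/n$.

Run the flow for time $2$. On the resulting path, $J-F$ is continuous, zero at the start and positive at the end. Pick a point $w_n$ on it with $0<J-F<1/n$. Then
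\[
s\le J(w_n)\le s+C/n,\qquad F(w_n)>s-1/n .
\]
The trajectory leading to $w_n$ thus starts with bounded energy and loses at most $C/n$ of action. By Lemma \ref{flow}, the $w_n$ have bounded energy and are uniformly Lipschitz. They are also $o(1)$-close in $L^2$ to states, at times in $[1,2]$, for which $\|\bS[\,\cdot\,]\|_2\to0$. Local limits of translates of $w_n$ are therefore finite energy solutions, either of (H) or of the same equation in $\R^d$.

Put $A=\frac12\int|\partial_tw_n|^2$ and $B=J(w_n)-A$. Dilations in $t$ preserve the condition $J>F$, so $2\sqrt{AB}\ge s$. As $A+B\to s$, we obtain $\int|\partial_tw_n|^2\to s$.

Choose a negative slice $t=t_n$ above which the negative slices still have positive measure. Then $J(w_n(\cdot,t_n+\cdot))\ge s$, and so $\int_{\{t<t_n\}}|\partial_tw_n|^2\to0$. By Lemma \ref{core} and a horizontal translation, $|\eta_n|>\kappa_0$ at a point within bounded distance of $(0,t_n)$.

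Suppose that $t_n\to\infty$ along a subsequence. The limit around $(0,t_n)$ is then an entire solution with $U_t=0$ for $t<0$. By analyticity it is independent of $t$, so finite energy makes it a constant of modulus one. This contradicts $|\eta|\ge\kappa_0$ at some point.

Hence $t_n$ is bounded, and the limit is a wave with $0<\int_H|U_t|^2\le s$. By Lemma \ref{brake} it belongs to $K_\beta$.
\end{proof}

\subsection{Conclusion}
Let $\beta>2$. As $s$ is monotone, there are points of differentiability $\beta_n\uparrow\beta$. In particular $s(\beta)>0$. Take $U_n\in K_{\beta_n}$. These waves are uniformly Lipschitz, and their energies are bounded by Lemma \ref{bound}. By Lemmas \ref{brake} and \ref{core} with $t_n=0$, suitable horizontal translates converge, along a subsequence, to a wave $U$. Moreover
\[
s(\beta)\le\int_H|U_t|^2\le\liminf s(\beta_n)\le s(\beta).
\]
So $U\in K_\beta$. This completes (i), and (iii) was proved in Lemma \ref{brake}.

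The energy bound in (ii) is Lemma \ref{bound}. Suppose that the other assertion of (ii) fails for some $\kappa$. Then there are $U_n\in K_\beta$ such that $|\eta_n|>\kappa$ somewhere outside each ball of radius $n$ centered on $\partial H$. As above, after translation $U_n\to U\in K_\beta$. There are also points $y_n$ with $|y_n|\to\infty$ and $|\eta_n(y_n)|>\kappa$.

Since $\int_H|\partial_tU_n|^2=s=\int_H|U_t|^2$, the derivatives $\partial_tU_n$ converge strongly in $L^2(H)$. Any local limit around $y_n$ is therefore independent of $t$. It has finite energy, so it is a constant of modulus one. This contradicts $|\eta_n(y_n)|>\kappa$. \qed

\begin{thebibliography}{99}
\bibitem{AM} F. Alessio and P. Montecchiari, An energy constrained method for the existence of layered type solutions of NLS equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 725--749.
\bibitem{BR} J. Bellazzini and D. Ruiz, Finite energy traveling waves for the Gross--Pitaevskii equation in the subsonic regime, \emph{Amer. J. Math.} 145 (2023), 109--149.
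\bibitem{Be} L. Bers, Existence and uniqueness of a subsonic flow past a given profile, \emph{Comm. Pure Appl. Math.} 7 (1954), 441--504.
\bibitem{BGS} F. B\'ethuel, P. Gravejat and J.-C. Saut, Travelling waves for the Gross--Pitaevskii equation II, \emph{Comm. Math. Phys.} 285 (2009), 567--651.
\bibitem{BJ} J. Byeon and L. Jeanjean, Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity, \emph{Arch. Ration. Mech. Anal.} 185 (2007), 185--200.
\bibitem{CP} D. Chiron and E. Pacherie, A uniqueness result for the two vortex travelling wave in the nonlinear Schr\"odinger equation, \emph{Anal. PDE} 16 (2023); arXiv:2109.07098.
\bibitem{CR} V. Coti Zelati and P. H. Rabinowitz, Homoclinic orbits for second order Hamiltonian systems possessing superquadratic potentials, \emph{J. Amer. Math. Soc.} 4 (1991), 693--727.
\bibitem{DO} G.-C. Dong and B. Ou, Subsonic flows around a body in space, \emph{Comm. Partial Differential Equations} 18 (1993), 355--379.
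\bibitem{FG} R. Finn and D. Gilbarg, Three-dimensional subsonic flows, and asymptotic estimates for elliptic partial differential equations, \emph{Acta Math.} 98 (1957), 265--296.
\bibitem{FPR} T. Frisch, Y. Pomeau and S. Rica, Transition to dissipation in a model of superflow, \emph{Phys. Rev. Lett.} 69 (1992), 1644--1647.
\bibitem{Gr} P. Gravejat, Decay for travelling waves in the Gross--Pitaevskii equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004), 591--637.
\bibitem{GLQW} C. Gui, S. Lai, G. Qin and J. Wei, Planar Gross--Pitaevskii traveling waves at every subsonic speed, arXiv:2609.08906 (2026).
\bibitem{HB} C. Huepe and M. E. Brachet, Scaling laws for vortical nucleation solutions in a model of superflow, \emph{Phys. D} 140 (2000), 126--140.
\bibitem{JT} L. Jeanjean and K. Tanaka, A remark on least energy solutions in $\R^N$, \emph{Proc. Amer. Math. Soc.} 131 (2003), 2399--2408.
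\bibitem{LW} F.-H. Lin and J. Wei, Superfluids passing an obstacle and vortex nucleation, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 6801--6824; arXiv:1804.09750.
\bibitem{Ma} M. Mari\c s, Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity, \emph{Ann. of Math.} 178 (2013), 107--182.
\bibitem{PNB} C.-T. Pham, C. Nore and M. E. Brachet, Boundary layers and emitted excitations in nonlinear Schr\"odinger superflow past a disk, \emph{Phys. D} 210 (2005), 203--226.
\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.
\end{thebibliography}

\end{document}
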